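\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\IC{\mathbb{C}}
\def\IE{\mathbb{E}}
\def\El{\mathcal{E}\ell}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\BH{\mathcal{B}(H)}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tgm}{tgm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{notation}[proposition]{Notation}

\begin{document}
\title{Spectra and Inverses of Elementary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the spectrum of an elementary operator on an arbitrary
$C^*$-algebra, with no commutativity assumption on the coefficients. We
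also prove a Wiener lemma: the inverse of an elementary operator is a
limit of elementary operators in the completely bounded norm. The
completely bounded norm of a product of contractive elementary operators
is shown to be at most $7L^3$, where $L$ is the \emph{sum} of their
lengths. By contrast, a completely bounded bijection of $\BH$ need not
have a completely bounded inverse. Finally, we settle Timoney's question
on weakly compact elementary operators.
\end{abstract}

Let $A$ be a nonzero $C^*$-algebra with multiplier algebra $M(A)$. An
operator $Tx=\sum_{j=1}^\ell a_jxb_j$ on $A$, with $a_j,b_j\in M(A)$, is
called elementary of length at most $\ell$. These operators form a unital
algebra $\El(A)$, and we write $\cE(A)$ for its closure in the completely
bounded norm. The two basic problems of the subject are to find the norm
and the spectrum of $T$ from its coefficients.

For the norm there are two answers. The completely bounded norm
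$\|T\|_{cb}$ is the Haagerup norm of $\sum_j a_j\otimes b_j$ when $A$ is
prime \cite[\S5.4]{AM}. It is always the central Haagerup norm exactly
when the Glimm ideals of $M(A)$ are primal \cite{Som,AST}. The operator
norm was expressed by Timoney \cite{Tim} as a supremum of tracial
geometric means over pairs of pure states. The two norms agree on
antiliminal algebras \cite{AMS}, but in general one has only
\begin{equation}\label{sqrtl}
\|T\|_{cb}\le\sqrt{\ell}\,\|T\|,
\end{equation}
and this is sharp \cite[Corollary 2.4, Example 2.5]{Tim}. Lengths multiply
under composition, so \eqref{sqrtl} leaves room for an exponential gap
between $\|T^n\|$ and $\|T^n\|_{cb}$. It therefore does not tell us
whether the Haagerup tensor product computes even the spectral radius.

Work on the spectrum goes back to Lumer and Rosenblum \cite{LR}. When the
$a_j$ commute and the $b_j$ commute, the spectrum and its parts are given
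by joint spectra. See \cite{Cur,Fia} for $\BH$, \cite{Esch} for Banach
spaces and \cite{Mat1,CH} for prime $C^*$-algebras. These descriptions
depend on commutativity, and we know of no earlier one for arbitrary
coefficients.

We show that the difference between the two norms has no effect on
spectra, and we use this to treat arbitrary coefficients on arbitrary
$C^*$-algebras. The main result, Theorem~\ref{main}, says that every
$T\in\cE(A)$ which is bounded below has a left inverse in $\cE(A)$. In
particular $\cE(A)$ is inverse-closed in the bounded operators on $A$.
Theorem~\ref{spectrum} then identifies every point of the spectrum as an
exact eigenvalue of one of two operator equations. For prime $A$ the
spectrum is that of $\sum_j a_j\otimes b_j$ in the Haagerup tensor product
of the $C^*$-algebras generated by the coefficients
(Corollary~\ref{prime}). Corollary~\ref{uniform} gives a form of the Wiener
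lemma for matrix equations that is uniform in the dimension.

Theorem~\ref{products} is a quantitative counterpart. For a contraction
$T$ it replaces the bound $\|T^n\|_{cb}\le\ell^{n/2}$ from \eqref{sqrtl} by
$7(\ell n)^3$. Example~\ref{notcb} shows that complete boundedness alone
does not suffice for results of this kind. In the last section we answer
the question at the end of \cite{Tim}. The characterisation given there of
weakly compact elementary operators on $\BH$ extends to all
$C^*$-algebras, but only if coefficients outside $M(A)$ are allowed.

Several ideas in the proofs are borrowed. Removing an auxiliary space by a
random compression is familiar in quantum information theory \cite{HOW},
and iterating an inequality between a strong and a weak norm goes back to
\cite{DF}. The cut-off in Lemma~\ref{cutoff} is a quasicentral approximate
unit \cite{Arv}. Section~\ref{secspec} follows the pattern of Gelfand's
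proof of Wiener's lemma and of the method of limit operators \cite{LS}.

\section{The case $\BH$}

\begin{notation}
Let $H$, $K$ be Hilbert spaces. We allow elementary operators on
$\cB(K,H)$, with $a_j\in\BH$ and $b_j\in\cB(K)$. For a rectangular matrix
$X$ over $\cB(K,H)$, $TX$ means that $T$ is applied to each entry. For a
column $X=[x_1,\dots,x_k]^t\colon K\to H^k$ and $g\in\IC^k$, put
\[
X_g=\sum_{i=1}^k g_ix_i,\qquad w(X)=\sup_{\|g\|=1}\|X_g\|.
\]
We use the same notation for rows. Then $w(X)\le\|X\|$ and
$(TX)_g=T(X_g)$. Under the expectation sign $\IE$, the $g_i$ are
independent standard complex Gaussian variables. Thus for a column $X$,
\begin{equation}\label{iso}
\IE\|X_g\eta\|^2=\|X\eta\|^2\qquad(\eta\in K).
\end{equation}
Finally, $m(T)=\inf\{\|Tx\|:\|x\|=1\}$.
\end{notation}

\begin{lemma}\label{gauss}
If a column $X\colon K\to H^k$ has rank at most $d$, then
\[
\left(\IE\|X_g\|^2\right)^{1/2}\le\|X\|+\frac d2\,w(X).
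\]
\end{lemma}

\begin{proof}
Restricting to $(\ker X)^\perp$, we may assume $\dim K\le d$. The random
matrix $W=X_g^*X_g$ has mean $X^*X$. For a unit vector $u\in K$, define
$B_u\colon\IC^k\to H$ by $B_ug=X_gu$. Its norm is at most $w(X)$, and its
Hilbert--Schmidt norm is $\|B_u\|_2=\|Xu\|$. The variables
$g_i\bar g_j-\delta_{ij}$ are orthonormal. So for unit vectors $u$, $v$
the variance of $\langle Wu,v\rangle$ is
\[
\sum_{i,j}|\langle x_iu,x_jv\rangle|^2=\|B_v^*B_u\|_2^2\le w(X)^2\|X\|^2.
\]
Summing over the entries of $W$ gives
$\IE\|W-X^*X\|_2^2\le d^2w(X)^2\|X\|^2$. Hence
$\IE\|W\|\le\|X\|^2+d\,w(X)\|X\|$, which implies the claim.
\end{proof}

\begin{lemma}\label{column}
Let $T$ be an elementary operator on $\BH$ of length at most $\ell$, with
$\|T\|\le1$. For every column or row $X$,
\[
\|TX\|\le\|X\|+\frac\ell2\,w(X),\qquad w(TX)\le w(X).
\]
\end{lemma}

\begin{proof}
The second inequality is clear. Let $X$ be a column, $\eta$ a unit vector
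and $p$ the projection onto the span of the vectors $b_j\eta$. Then
$(TX)\eta=T(Xp)\eta$, so \eqref{iso} gives
\[
\|(TX)\eta\|^2=\IE\|T(X_gp)\eta\|^2\le\IE\|(Xp)_g\|^2 .
\]
Now apply Lemma~\ref{gauss} to $Xp$. For rows, use the operator
$x\mapsto T(x^*)^*$.
\end{proof}

A matrix $X\in M_k(\BH)$ can be regarded as a column over $\cB(H^k,H)$
whose entries are the rows of $X$. We interpret $X_g$ and $w(X)$ in this
way. Then $w(X^*)=\sup_{\|h\|=1}\|XV_h\|$, where $V_h\colon H\to H^k$ is
given by $V_h\zeta=(h_i\zeta)_i$.

\begin{lemma}\label{square}
Let $T$ be as in Lemma~\ref{column}, and let $X\in M_k(\BH)$ satisfy
$w(X)\le\omega$ and $w(X^*)\le\omega$. Then for every $\tau>0$,
\[
\|TX\|\le\Big(1+\frac{\ell\omega}{2\tau}\Big)
\Big(\|X\|+\frac{\ell\omega}2\Big)+\sqrt\ell\,\tau .
\]
\end{lemma}

\begin{proof}
Fix unit vectors $\xi,\eta\in H^k$. Let $q$ be the projection onto the span
of the vectors $a_j^*\xi$, where $a_j$ acts diagonally. Then
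$\langle(TY)\eta,\xi\rangle=\langle T(qY)\eta,\xi\rangle$ for all $Y$. Let
$p$ be the spectral projection of $X^*qX$ for $[\tau^2,\infty)$. It has
rank at most $\ell$, and $\|qX(1-p)\|\le\tau$. With $Z=Xp$, inequality
\eqref{sqrtl} gives
\[
|\langle(TX)\eta,\xi\rangle|\le\|(TZ)\eta\|+\sqrt\ell\,\tau .
\]

Since $\tau^2p\le X^*X$, we have $\|pV_h\|\le\omega/\tau$ for unit vectors
$h$. The row $Z_g=Z_gp$ therefore satisfies
$w(Z_g)\le\|Z_g\|\omega/\tau$. By Lemma~\ref{column},
$\|TZ_g\|\le(1+\ell\omega/2\tau)\|Z_g\|$. By \eqref{iso},
\[
\|(TZ)\eta\|\le\Big(1+\frac{\ell\omega}{2\tau}\Big)
\left(\IE\|Z_g\|^2\right)^{1/2}.
\]
As $Z$ has rank at most $\ell$ and $w(Z)\le\omega$, Lemma~\ref{gauss}
completes the proof.
\end{proof}

\begin{proposition}\label{productsBH}
Let $T_1,\dots,T_n\in\El(\BH)$ be contractions of lengths at most
$\ell_1,\dots,\ell_n$, and let $L=\sum_j\ell_j$. Then
$\|T_n\cdots T_1\|_{cb}\le7L^3$.
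\end{proposition}

\begin{proof}
Let $X_0\in M_k(\BH)$ have norm at most $1$, and put $X_j=T_jX_{j-1}$.
Iterating Lemma~\ref{column} shows that $T_j\cdots T_1$ takes a row or
column of norm at most $1$ to one of norm at most $1+L/2$. Hence
$w(X_j)$ and $w(X_j^*)$ are at most $\omega=3L/2$ for all $j$.
Lemma~\ref{square} with $\tau=3L^2/4$ gives
\[
\|X_j\|\le\Big(1+\frac{\ell_j}L\Big)
\Big(\|X_{j-1}\|+\frac34\ell_jL+\frac34\ell_jL^2\Big).
\]
Since $\prod_j(1+\ell_j/L)\le e$, we obtain
$\|X_n\|\le e(1+\frac34L^2+\frac34L^3)\le7L^3$.
\end{proof}

For lower bounds, the projection in the proof of Lemma~\ref{column} has to
be replaced by an operator that almost commutes with the coefficients.

\begin{lemma}\label{cutoff}
Let $Tx=\sum_{j=1}^\ell a_jxb_j$ on $\cB(K,H)$, where
$\sum_ja_ja_j^*\le1$ and $\sum_jb_j^*b_j\le1$. For every integer $r\ge1$
and every column or row $X$,
\[
\Big(m(T)-\frac2r\Big)\|X\|\le\|TX\|+\frac12(2\ell+1)^r\,w(X).
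\]
\end{lemma}

\begin{proof}
By taking adjoints it is enough to treat columns. Fix a unit vector
$\eta\in K$. Put $K_0=\IC\eta$ and
$K_{i+1}=K_i+\sum_jb_jK_i+\sum_jb_j^*K_i$, so that
$\dim K_r\le(2\ell+1)^r$. Let $p_i$ be the projection onto $K_i$, let
$d_0=p_0$ and $d_i=p_i-p_{i-1}$, and put $f=\frac1r\sum_{i=0}^{r-1}p_i$.
Then $0\le f\le1$, $f\eta=\eta$ and
\[
fb_j-b_jf=\frac1r\sum_{i=0}^{r-1}(d_ib_jd_{i+1}-d_{i+1}b_jd_i).
\]
The $d_i$ are mutually orthogonal. So each of the columns
$[\sum_id_ib_jd_{i+1}]_j$ and $[\sum_id_{i+1}b_jd_i]_j$ has norm at most
$1$. It follows that
\[
Z=T(Xf)=(TX)f+\sum_ja_jX(fb_j-b_jf)
\]
satisfies $\|Z\|\le\|TX\|+2\|X\|/r$. Also $Z=Zp_r$ and $w(Z)\le w(X)$. By
\eqref{iso},
\[
m(T)\|X\eta\|\le m(T)\left(\IE\|X_gf\|^2\right)^{1/2}
\le\left(\IE\|Z_g\|^2\right)^{1/2}.
\]
Apply Lemma~\ref{gauss} to $Z$ and take the supremum over $\eta$.
\end{proof}

\section{General $C^*$-algebras}

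Write $T^{(k)}$ for the action of $T$ on $M_k(A)$, and put
$m_{cb}(T)=\inf_km(T^{(k)})$. An irreducible representation $\pi$ of $A$
extends to $M(A)$, and $\cB(H_\pi)$ is a direct summand of $A^{**}$. For
$T\in\cE(A)$, let $T_\pi$ be the restriction of $T^{**}$ to this summand.
If $T$ is elementary, then $T_\pi x=\sum_j\pi(a_j)x\pi(b_j)$. A double
transpose has the same norm and the same lower bound as the original
operator, and the irreducible representations determine the norm of
$M_k(A)$. Hence
\begin{equation}\label{local}
\|T^{(k)}\|=\sup_\pi\|T_\pi^{(k)}\|,\qquad
m(T^{(k)})=\inf_\pi m(T_\pi^{(k)}).
\end{equation}

\begin{theorem}\label{products}
If $T_1,\dots,T_n\in\El(A)$ have lengths at most $\ell_1,\dots,\ell_n$,
then
\[
\|T_n\cdots T_1\|_{cb}\le7(\ell_1+\dots+\ell_n)^3\,\|T_n\|\cdots\|T_1\|.
\]
Consequently the spectral radius of any $T\in\El(A)$ equals
$\lim_n\|T^n\|_{cb}^{1/n}$. If $T$ is power bounded, then
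$\|T^n\|_{cb}\le e^{C\sqrt n}$ for some constant $C$.
\end{theorem}

\begin{proof}
The inequality follows from Proposition~\ref{productsBH} and
\eqref{local}. If $T$ has length at most $\ell$ and $n=qs+t$ with
$0\le t<s$, it gives
\[
\|T^n\|_{cb}\le7\big((q+1)\ell^s\big)^3\|T^s\|^q\|T^t\|.
\]
So $\limsup_n\|T^n\|_{cb}^{1/n}\le\|T^s\|^{1/s}$ for every $s$, and this
proves the formula for the spectral radius. For the last statement take
$s=\lceil\sqrt n\,\rceil$.
\end{proof}

\begin{theorem}\label{below}
If $T\in\cE(A)$ and $m(T)>0$, then $m_{cb}(T)>0$.
\end{theorem}

\begin{proof}
Given $\mu>0$, choose $S\in\El(A)$ with $\|T-S\|_{cb}\le\mu/4$. Write
$Sx=c\sum_{j=1}^\ell a_jxb_j$ with $c>0$, $\sum_ja_ja_j^*\le1$ and
$\sum_jb_j^*b_j\le1$. Choose an integer $r\ge8c/\mu$ and put
$C=c(2\ell+1)^r/2$.

Suppose that $T_\pi$, acting entrywise, is bounded below by $\mu$ on a
space $\cB(H_\pi^q,H_\pi^p)$. Then $S_\pi$ is bounded below there by
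$3\mu/4$. Any column or row $X$ over this space satisfies
$w(X)\le\|T_\pi X\|/\mu$. Lemma~\ref{cutoff}, applied to $S_\pi/c$, gives
\[
\frac\mu2\|X\|\le\|S_\pi X\|+Cw(X)
\le\frac\mu4\|X\|+\Big(1+\frac C\mu\Big)\|T_\pi X\|.
\]
So $T_\pi$ is bounded below on all such columns and rows, by a positive
constant depending only on $T$ and $\mu$.

Apply this first to columns, with $p=q=1$ and $\mu=m(T)$. We get a lower
bound $\mu'>0$ on $\cB(H_\pi,H_\pi^k)$ which is independent of $k$ and
$\pi$. Apply it again to rows, with $p=k$, $q=1$ and $\mu'$ in place of
$\mu$. We get a positive lower bound on $M_k(\cB(H_\pi))$ which is again
independent of $k$ and $\pi$. Now use \eqref{local}.
\end{proof}

\begin{example}
A power bounded elementary operator need not be completely power bounded.
Let $e_{ij}$ ($i,j\ge0$) be matrix units, let $v=\sum_{j\ge1}e_{j+1,j}$, and
put
\[
Tx=e_{00}xv+e_{10}xe_{10}+vxe_{00}.
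\]
This operator moves each term of the sequence
$\dots,e_{02},e_{01},e_{10},e_{20},\dots$ to the next and annihilates the
other matrix units. So $\|T^n\|\le\sqrt2$. But $T^n$ takes the column
$[e_{01},\dots,e_{0n}]^t$, of norm $1$, to a column of norm $\sqrt n$.
\end{example}

\begin{example}\label{notcb}
\emph{There is a completely bounded bijection of $\BH$ whose inverse is not
completely bounded.} It can even be taken in the operator norm closure of
$\El(\BH)$.

Let $K=\ell^2$, $s_1=1$, $\beta_j=j^2s_j$ and $s_{j+1}=\beta_js_j$. For
$1\le i\le\beta_j$ choose isometries $v_{ji}\colon K\to K$ and
$u_{ji}\colon\IC^{s_j}\to\IC^{s_{j+1}}$ with $\sum_iv_{ji}v_{ji}^*=1$ and
$\sum_iu_{ji}u_{ji}^*=1$. Define
\[
T_j\colon\cB(K,\IC^{s_j})\to\cB(K,\IC^{s_{j+1}}),\qquad
T_jx=\beta_j^{-1/2}\sum_iu_{ji}xv_{ji}.
\]
The Haagerup estimate gives $\|T_j\|_{cb}\le1$. Moreover
\[
\|T_jx\|\le\|T_jx\|_2=\beta_j^{-1/2}\|x\|_2\le\|x\|/j .
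\]
Let $H=\bigoplus_j(K\oplus\IC^{s_j})$, and regard $\cB(K,\IC^{s_j})$ as a
corner of the $j$th diagonal block of $\BH$. Let $T$ compress to these
corners and then apply $T_j$ to the $j$th one. Then $\|T\|_{cb}\le1$,
$\|T^n\|\le1/n!$, and $T$ is a norm limit of elementary operators.

With $s=s_{n+1}$ we have
$T_n\cdots T_1x=s^{-1/2}\sum_{\alpha=1}^su_\alpha xv_\alpha$, where the
$u_\alpha$, and likewise the $v_\alpha$, are isometries with orthogonal
ranges. For a unit vector $\zeta\in K$, the column of functionals
$[(v_\alpha\zeta)^*]_\alpha$ has norm $1$. So does its image
$[s^{-1/2}u_\alpha\zeta^*]_\alpha$. Hence $\|T^n\|_{cb}=1$ for all $n$. So
there is a $\lambda$ of modulus $1$ for which $\lambda-T$ has no completely
bounded inverse. But $\lambda-T$ is bijective, since $T$ is quasinilpotent.
\end{example}

\section{Spectra of elementary operators}\label{secspec}

\begin{notation}
Put $M=M(A)$, and write $(\pi_\phi,H_\phi,\xi_\phi)$ for the GNS triple of
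a state $\phi$. Consider the pairs of states of $M$ which are both vector
states of a finite multiple of one irreducible representation of $A$. These
are the pairs occurring in the formula for $\|T\|_k$ in
\cite[Corollary 2.3]{Tim}. Let $\Omega(A)$ be the weak* closure of this set
of pairs. For a tensor $u=\sum_ja_j\otimes b_j$ and states $\phi$, $\psi$,
put
\[
u_{\phi,\psi}(x)=\sum_j\pi_\phi(a_j)\,x\,\pi_\psi(b_j)
\qquad(x\in\cB(H_\psi,H_\phi)).
\]
A closed ideal $N$ is \emph{$n$-primal} if, whenever $n$ closed ideals have
zero intersection, one of them lies in $N$. It is \emph{primal} if this
holds for all $n$.
\end{notation}

\begin{lemma}\label{limit}
If $T\in\El(A)$ is given by the tensor $u$ and $(\phi,\psi)\in\Omega(A)$,
then
\begin{equation}\label{sandwich}
m_{cb}(T)\|x\|\le\|u_{\phi,\psi}(x)\|\le\|T\|_{cb}\|x\|
\qquad(x\in\cB(H_\psi,H_\phi)).
\end{equation}
\end{lemma}

\begin{proof}
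If $\phi$ and $\psi$ are vector states of the $k$-fold multiple of $\pi$,
then $u_{\phi,\psi}$ is the restriction of $T_\pi^{(k)}$ to a corner. In
this case \eqref{sandwich} follows from \eqref{local}.

Now fix $c_1,\dots,c_s,d_1,\dots,d_s\in M$. For any pair of states, consider
the finite rank operator
\[
x=\sum_i\pi_\phi(c_i)\xi_\phi\otimes(\pi_\psi(d_i)\xi_\psi)^*.
\]
Its norm is $\|G^{1/2}G'^{1/2}\|$, where $G=(\phi(c_i^*c_j))$ and
$G'=(\psi(d_i^*d_j))$. This is a weak* continuous function of
$(\phi,\psi)$. The same is true of $\|u_{\phi,\psi}(x)\|$, because
$u_{\phi,\psi}(x)$ has the same form with elements $a_jc_i$ and $b_j^*d_i$.
So \eqref{sandwich} holds for such $x$ throughout $\Omega(A)$. By density it
holds for all compact $x$, and by taking double transposes it holds for all
$x$.
\end{proof}

Thus $u_{\phi,\psi}$ depends only on $T$, and we call it $T_{\phi,\psi}$. The
map $T\mapsto T_{\phi,\psi}$ extends to a contractive unital homomorphism on
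$\cE(A)$, and \eqref{sandwich} persists by continuity.

The next lemma is a version for pairs of a result of Archbold and Batty
\cite{AB}.

\begin{lemma}\label{primal}
If two states $\phi$, $\psi$ of $M$ vanish on the same primal ideal $N$ of
$M$, then $(\phi,\psi)\in\Omega(A)$. In particular, if $A$ is prime then
$\Omega(A)$ contains all pairs of states.
\end{lemma}

\begin{proof}
By the Krein--Milman theorem we may assume that $\phi$ and $\psi$ are convex
combinations of pure states $\phi_1,\dots,\phi_s$ which vanish on $N$. Let
$U_i$ be an open neighbourhood of $\phi_i$ in the set of pure states of $M$.
The canonical map from pure states to $\widehat M$ is open
\cite[3.4.11]{Dix}. So the image of $U_i$ is $\{\pi:\pi(I_i)\ne0\}$ for some
closed ideal $I_i$, and $I_i\not\subset N$. Hence $\bigcap_iI_i\ne0$.

Since $A$ is essential in $M$, some irreducible representation $\pi$ of $A$
is nonzero on $A\cap\bigcap_iI_i$. It has a vector state in each $U_i$.
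Convex combinations of these states are vector states of the $s$-fold
multiple of $\pi$, and they approximate $\phi$ and $\psi$. For the last
statement take $N=0$.
\end{proof}

For unital $C^*$-algebras $B$ and $C$, the Haagerup tensor product
$B\otimes_hC$ is a unital Banach algebra under
$(a\otimes b)(c\otimes d)=ac\otimes db$. We use the following description of
its dual \cite{EK}. If $F$ is a functional of norm at most $1$ on
$B\otimes_hC$, then there are states $\phi$ of $B$ and $\psi$ of $C$ with
\begin{equation}\label{EKineq}
|F(a\otimes b)|\le\phi(aa^*)^{1/2}\psi(b^*b)^{1/2}.
\end{equation}

\begin{lemma}\label{separate}
Let $\cD$ be a unital Banach algebra and $\theta\colon B\otimes_hC\to\cD$ a
contractive unital homomorphism with dense range. Let $J$ be a maximal left
ideal of $\cD$. Put $V=\cD/J$ and
\[
P=\{a\in B:\theta(a\otimes1)V=0\},\qquad Q=\{b\in C:\theta(1\otimes b)V=0\}.
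\]
\begin{enumerate}[(i)]
\item Let $I$ be a finite intersection of closed ideals of $B$, none
contained in $P$. Let $I'$ be a finite intersection of closed ideals of $C$,
none contained in $Q$. Then $\theta(a\otimes b)V\ne0$ for some $a\in I$ and
$b\in I'$.
\item There are states $\phi$, $\psi$ vanishing on $P$, $Q$ respectively, a
nonzero $x\in\cB(H_\psi,H_\phi)$ and a functional $F\in\cD^*$ vanishing on
$J$, such that
\[
F(\theta(u))=\langle u_{\phi,\psi}(x)\xi_\psi,\xi_\phi\rangle
\qquad(u\in B\otimes C).
\]
Moreover $u_{\phi,\psi}(x)=0$ whenever $u\in B\otimes C$ and $\theta(u)\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $P$ and $Q$ are proper closed ideals.

(i) If a closed ideal $I_1$ is not contained in $P$, the closed span of
$\theta(I_1\otimes1)V$ is a nonzero submodule of the simple module $V$. So it
equals $V$. The same holds for ideals of $C$ not contained in $Q$. Applying
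the given ideals one after another, we see that $\theta(I\otimes I')V$ spans
a dense subspace of $V$.

(ii) Choose $F$ of norm one vanishing on $J$. Then $F(\theta(a\otimes b))=0$
if $a\in P$ or $b\in Q$. Rows over $B/P$ and columns over $C/Q$ lift with
arbitrarily small increase in norm. So $F\circ\theta$ induces a contractive
functional on $B/P\otimes_hC/Q$. Take states $\phi$, $\psi$ of these
quotients as in \eqref{EKineq}. Then
\[
\langle x\pi_\psi(b)\xi_\psi,\pi_\phi(a^*)\xi_\phi\rangle=F(\theta(a\otimes b))
\]
defines a contraction $x$. It is nonzero because $\theta$ has dense range. If
$\theta(u)\in J$, then for all $c\in B$ and $d\in C$,
\[
\langle\pi_\phi(c)u_{\phi,\psi}(x)\pi_\psi(d)\xi_\psi,\xi_\phi\rangle
=F(\theta(c\otimes d)\theta(u))=0 .
\]
By cyclicity, $u_{\phi,\psi}(x)=0$.
\end{proof}

\begin{proposition}\label{null}
For every proper left ideal $J$ of $\cE(A)$ there are
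$(\phi,\psi)\in\Omega(A)$ and a nonzero $x\in\cB(H_\psi,H_\phi)$ such that
$T_{\phi,\psi}x=0$ for all $T\in J$.
\end{proposition}

\begin{proof}
We may assume that $J$ is maximal. Apply Lemma~\ref{separate} to the
canonical map $\theta\colon M\otimes_hM\to\cE(A)$. In part (i) we get
$aAb\ne0$, and hence $I\cap I'\ne0$. This says that $P\cap Q$ is primal. By
Lemma~\ref{primal}, the pair $(\phi,\psi)$ of part (ii) lies in $\Omega(A)$.
By continuity, $F(S)=\langle(S_{\phi,\psi}x)\xi_\psi,\xi_\phi\rangle$ for all
$S\in\cE(A)$. For $T\in J$, taking $S=\theta(c\otimes d)T$ gives
$T_{\phi,\psi}x=0$ as before.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra and $T\in\cE(A)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is bounded below on $A$.
\item $m_{cb}(T)>0$.
\item $T_{\phi,\psi}$ is injective for every $(\phi,\psi)\in\Omega(A)$.
\item $T$ has a left inverse in $\cE(A)$.
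\end{enumerate}
If $T$ is bijective, then $T^{-1}\in\cE(A)$. Thus the spectrum of $T$ as an
operator on $A$ equals its spectrum in $\cE(A)$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{below}, and (ii) $\Rightarrow$ (iii)
follows from \eqref{sandwich}. For (iii) $\Rightarrow$ (iv), note that the
left ideal $\cE(A)T$ cannot be proper, by Proposition~\ref{null}. The
implication (iv) $\Rightarrow$ (i) is clear. Finally, a left inverse of a
bijection is its inverse.
\end{proof}

\begin{theorem}\label{spectrum}
Let $Tx=\sum_{j=1}^\ell a_jxb_j$ on $A$. A number $\lambda$ belongs to the
spectrum of $T$ if and only if at least one of the following holds.
\begin{enumerate}[(a)]
\item For some $(\phi,\psi)\in\Omega(A)$ there is a nonzero bounded $x$ with
\[
\sum_j\pi_\phi(a_j)\,x\,\pi_\psi(b_j)=\lambda x .
\]
\item For some irreducible representation $\pi$ of $A$ there is a nonzero
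trace class $y$ with
\[
\sum_j\pi(b_j)\,y\,\pi(a_j)=\lambda y .
\]
\end{enumerate}
Condition (a) describes exactly the approximate point spectrum of $T$.
\end{theorem}

\begin{proof}
The last statement is Theorem~\ref{main} for $T-\lambda$. If (b) holds, the
nonzero functional $x\mapsto\trace(\pi(x)y)$ annihilates the range of
$T-\lambda$. So $\lambda$ is in the spectrum.

Conversely, suppose that $T-\lambda$ is bounded below but not invertible. Let
$S\in\cE(A)$ be a left inverse and put $E=1-(T-\lambda)S$. Then $E\ne0$ and
$E(T-\lambda)=0$. Choose $\pi$, $\xi$, $\eta$ so that the functional
$x\mapsto\langle(E_\pi x)\eta,\xi\rangle$ on $\cB(H_\pi)$ is nonzero. It is
weak* continuous, so it has the form $x\mapsto\trace(xy)$. It annihilates the
range of $T_\pi-\lambda$, and this is (b).
\end{proof}

For prime algebras, such as $\BH$, the spectrum does not depend on the ambient
algebra or on the relative position of the two sets of coefficients.

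\begin{corollary}\label{prime}
Let $A$ be prime and let $T\in\El(A)$ be given by $u=\sum_ja_j\otimes b_j$.
Let $B$ and $C$ be the unital $C^*$-subalgebras of $M$ generated by the $a_j$
and by the $b_j$ respectively. Then the spectrum of $T$ is the spectrum of $u$
in $B\otimes_hC$. Its approximate point spectrum is the union of the point
spectra of the operators $u_{\phi,\psi}$, over all states $\phi$ of $B$ and
$\psi$ of $C$.
\end{corollary}

\begin{proof}
Suppose that $u_{\phi,\psi}(x)=0$ with $x\ne0$. Extend $\phi$ and $\psi$ to
states of $M$. The old GNS spaces are subspaces of the new ones, reducing for
$B$ and $C$ respectively. So $x$, extended by zero, is still a solution. By
Lemma~\ref{primal} and Theorem~\ref{main}, $T$ is not bounded below. If there
is no such $x$ for any $\phi$ and $\psi$, then Lemma~\ref{separate} with
$\cD=B\otimes_hC$ shows that $u$ is left invertible. In that case $T$ is
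bounded below. Applied to $T-\lambda$, this proves the last statement.

If $u$ is invertible then so is $T$. Conversely, let $T$ be invertible. Then
$u$ is left invertible, so $vu$ is invertible for some $v$ in the algebraic
tensor product $B\otimes C$. The operator given by $v$ is then invertible, so
$v$ is left invertible by the first paragraph. Since $v$ is also right
invertible, both $v$ and $u$ are invertible.
\end{proof}

Let $A$ be unital with centre $Z$. Its Glimm ideals are the closed ideals
generated by the maximal ideals of $Z$. The algebra $A\otimes_{Z,h}A$ is the
quotient of $A\otimes_hA$ by the closed span of the tensors
$az\otimes b-a\otimes zb$ with $z\in Z$. Somerset \cite{Som} showed that it
acts faithfully on $A$ exactly when the Glimm ideals are $2$-primal. The same
condition decides whether it computes spectra.

\begin{corollary}
Let $A$ be unital. The spectrum of every $u\in A\otimes A$ in
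$A\otimes_{Z,h}A$ equals that of the corresponding elementary operator if and
only if every Glimm ideal of $A$ is $2$-primal.
\end{corollary}

\begin{proof}
Assume $2$-primality, and let $u$ lie in a maximal left ideal of
$\cD=A\otimes_{Z,h}A$. In the notation of Lemma~\ref{separate}, each
$\theta(z\otimes1)=\theta(1\otimes z)$ with $z\in Z$ acts on $V$ as a scalar,
by Schur's lemma. So $P$ and $Q$ contain a common Glimm ideal $G$. By part (i)
of that lemma, neither $I$ nor $I'$ lies in $G$, and so $I\cap I'\ne0$. Thus
$P\cap Q$ is primal. By part (ii), Lemma~\ref{primal} and Theorem~\ref{main},
the operator given by $u$ is not bounded below. Hence a tensor whose operator
is bounded below is left invertible in $\cD$. Equality of spectra follows as
in the second paragraph of the previous proof.

Conversely, suppose that a Glimm ideal $G$ is not $2$-primal. Then there are
positive $a,b\notin G$ with $aAb=0$. The tensor $a\otimes b$ gives the zero
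operator. But its image in $A/G\otimes_hA/G$, which is a quotient of $\cD$,
has spectral radius $\|a+G\|\|b+G\|>0$.
\end{proof}

\begin{corollary}
An operator $T\in\cE(\BH)$ has closed range and finite dimensional kernel if
and only if $T_{\phi,\psi}$ is injective whenever at least one of the states
$\phi$, $\psi$ vanishes on $\cK(H)$. In that case $1-ST$ has finite rank for
some $S\in\cE(\BH)$.
\end{corollary}

\begin{proof}
We may assume that $H$ is infinite dimensional. Let $J$ be the left ideal of
$\cE(\BH)$ generated by $T$ and the maps $x\mapsto pxp$, where $p$ ranges over
the finite rank projections. If $1\in J$, then both conditions and the last
statement clearly hold. We show that each condition implies $1\in J$.

Suppose that $T$ has closed range and finite dimensional kernel. Choose $p$ so
that $x\mapsto pxp$ is injective on $\ker T$, and choose isometries $v_1$,
$v_2$ with orthogonal ranges. The map $x\mapsto v_1Tx+v_2pxp$ lies in $J$ and
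is bounded below. So $1\in J$ by Theorem~\ref{main}.

If $J$ is proper, Proposition~\ref{null} gives $x\ne0$ with
$T_{\phi,\psi}x=0$ and $\pi_\phi(p)x\pi_\psi(p)=0$ for all $p$. Split each
representation into a part on which $\cK(H)$ acts nondegenerately and a part
on which it vanishes. The corner of $x$ between the two nondegenerate parts is
zero, so another corner is nonzero. Compressing that corner to suitable cyclic
subspaces shows that the second condition fails.
\end{proof}

Because Theorem~\ref{main} holds for all $C^*$-algebras, it is automatically
uniform. For $A=M_n(\IC)$, the next result says that a well conditioned matrix
equation has an approximate solution operator whose number of terms does not
depend on $n$.

\begin{corollary}\label{uniform}
Given $\ell$ and $\mu,\varepsilon>0$, there is an $N$ with the following
property. Let $Tx=\sum_{j=1}^\ell a_jxb_j$ act on any $C^*$-algebra, with
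$\|a_j\|,\|b_j\|\le1$ and $m(T)\ge\mu$. Then $\|ST-1\|_{cb}<\varepsilon$ for
some elementary $S$ of length at most $N$.
\end{corollary}

\begin{proof}
Otherwise, for each $N$ choose a counterexample $T_N$ on an algebra $A_N$. On
the $c_0$-sum of the $A_N$, the operator $T=\bigoplus_NT_N$ is elementary and
bounded below. By Theorem~\ref{main}, some elementary $S$ satisfies
$\|ST-1\|_{cb}<\varepsilon$. Restricting $S$ to $A_N$, with $N$ at least the
length of $S$, gives a contradiction.
\end{proof}

\section{Weakly compact elementary operators}

We recall the setting of \cite[\S3]{Tim}. The compact elements of $A$ form an
ideal $\cK(A)$. It is the $c_0$-sum of the algebras $\cK(H_\pi)$ over the set
$\Gamma$ of classes of irreducible representations not vanishing on it. So
$M(\cK(A))=\prod_{\pi\in\Gamma}\cB(H_\pi)$. An element $c$ lies in $\cK(A)$
exactly when it is compact in the reduced atomic representation, and then
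$x\mapsto cx$ and $x\mapsto xc$ are weakly compact \cite[1.2.30]{AM}.

Let $R(A)$ be the set of pairs
$(\phi_1,\phi_2)=(\omega_\xi\circ\pi,\omega_\eta\circ\pi)$, where $\pi$ is
irreducible and $\omega_\xi$, $\omega_\eta$ are vector functionals with
$\|\xi\|,\|\eta\|\le1$. It carries the topology of pointwise convergence on
$\cK(A)$. For $Tx=\sum_{j=1}^\ell a_jxb_j$, put
\[
f_T(\phi_1,\phi_2)=\tgm\big((\phi_1(a_ia_j^*)),(\phi_2(b_i^*b_j))\big),
\]
where $\tgm(X,Y)=\trace(X^{1/2}YX^{1/2})^{1/2}$. It is shown in \cite{Tim}
that this number is the norm of the functional
$x\mapsto\langle(T_\pi x)\eta,\xi\rangle$.

By \cite[Theorem 3.3]{Tim}, three properties of an elementary operator on
$\BH$ are equivalent: it is weakly compact; the above function of $(\xi,\eta)$
is weakly continuous at $(0,0)$; it is a sum of two-sided multiplications,
each having a compact coefficient. For prime algebras and other related
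results see \cite{Mat2} and \cite[\S5.3]{AM}. The proof below follows the
scheme used for compact operators in \cite[Theorem 3.1]{Tim}.

\begin{theorem}
For $T\in\El(A)$ of length at most $\ell$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is weakly compact.
\item $f_T$ is continuous at $(0,0)$.
\item Each $T_\pi$ is weakly compact, and for each $\varepsilon>0$ the set
$\{\pi:\|T_\pi\|>\varepsilon\}$ is a finite subset of $\Gamma$.
\item There are $c_j,c_j'\in\cK(A)$ and $d_j,d_j'\in M(\cK(A))$ with
\[
Tx=\sum_{j=1}^\ell\big((c_jx)d_j+d_j'(xc_j')\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii): The operator $T^{**}$ is weakly compact, and hence so
is each $T_\pi$. If $\|T_\pi\|>\varepsilon$ for infinitely many $\pi$, then
$T^{**}$ is bounded below on a copy of $c_0$, which is impossible. Each
$T_\pi$ has range in $\cK(H_\pi)$, by the result for $\BH$. Therefore
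$T(A)\subset\cK(A)$, and so $T_\pi=0$ for $\pi\notin\Gamma$.

(iii) $\Rightarrow$ (iv): Fix $\pi\in\Gamma$. By Haagerup's theorem
\cite[5.4.7]{AM} and \cite[9.2.6]{ER}, the unique tensor giving $T_\pi$ can be
written as $u=\sum_{j=1}^\ell\alpha_j\otimes\beta_j$ with
\[
\|\alpha_j\|^2,\ \|\beta_j\|^2\le\|T_\pi\|_{cb}\le\sqrt\ell\,\|T_\pi\| .
\]
Let $E$ and $F$ be the spans of the $\alpha_j$ and of the $\beta_j$. Choose
linear projections $P$ of $E$ onto $E\cap\cK(H_\pi)$ and $Q$ of $F$ onto
$F\cap\cK(H_\pi)$, both of norm at most $\ell$. Since $T_\pi$ is weakly
compact, $u$ vanishes in the algebraic tensor square of the Calkin algebra.
The quotient map is injective on $(1-P)E$ and on $(1-Q)F$, so
$((1-P)\otimes(1-Q))u=0$. Hence
\[
u=\sum_j\big(P\alpha_j\otimes\beta_j+(1-P)\alpha_j\otimes Q\beta_j\big).
\]
As $\pi$ varies over $\Gamma$, the norms of all these coefficients vanish at
infinity. So they define elements $c_j$, $d_j$, $d_j'$, $c_j'$ of the required
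kind. The identity in (iv) holds because it holds in every irreducible
representation.

(iv) $\Rightarrow$ (i): Multiplication by a compact element is weakly compact.

(iv) $\Rightarrow$ (ii): We have
\[
f_T(\phi_1,\phi_2)\le\sum_j\Big(\|d_j\|\,\phi_1(c_jc_j^*)^{1/2}
+\|d_j'\|\,\phi_2(c_j'^*c_j')^{1/2}\Big).
\]

(ii) $\Rightarrow$ (iii): Each $T_\pi$ is weakly compact by the result for
$\BH$. Every neighbourhood of $(0,0)$ contains all the pairs arising from
representations outside some finite subset of $\Gamma$. Since $\|T_\pi\|$ is
the supremum of $f_T$ over the pairs arising from $\pi$, the rest of (iii)
follows.
\end{proof}

\begin{example}
\emph{In (iv), the $d_j$ and $d_j'$ cannot always be taken in $M(A)$, however
many terms are allowed.} This happens already for $\ell=1$ and $A$ unital.

Let $H_n=L^2[0,1/n]$, and let $\rho_n(h)$ denote multiplication by
$h\in C[0,1]$. Let $e_n$ be a rank one projection on $H_n$. Put $a=(e_n)_n$
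and $b=(\rho_n(t))_n$, where $t$ is the identity function. Let
$A\subset\prod_n\cB(H_n)$ be generated by $1$, $a$, $b$ and the $c_0$-sum of
the $\cK(H_n)$. Each $d\in A$ has a symbol $h\in C[0,1]$, independent of $n$,
such that $d_n-\rho_n(h)$ is compact for every $n$.

Let $Tx=axb$, and let $a^{(N)}\in\cK(A)$ be the truncation of $a$ to its first
$N$ coordinates. Since $\|\rho_n(t)\|=1/n$, the operator $T$ is the norm limit
of the operators $x\mapsto a^{(N)}xb$. So $T$ is weakly compact.

Suppose that $Tx=\sum_{j=1}^s(c_jxd_j+d_j'xc_j')$ with $c_j,c_j'\in\cK(A)$ and
$d_j,d_j'\in A$. In the $n$th coordinate this gives
\[
e_n\otimes\rho_n(t)=\sum_j(c_{jn}\otimes d_{jn}+d_{jn}'\otimes c_{jn}').
\]
Apply to the first factor a state $\omega_n$ with $\omega_n(e_n)=1$, and pass
to the Calkin algebra in the second. If $h_j$ is the symbol of $d_j$, we
obtain
\[
t=\sum_j\omega_n(c_{jn})\,h_j(t)\qquad(0\le t\le1/n).
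\]
The vectors $\lambda\in\IC^s$ for which $t=\sum_j\lambda_jh_j(t)$ near $0$
form an affine subspace which does not contain the origin. But
$\omega_n(c_{jn})\to0$, because $c_j\in\cK(A)$. This is a contradiction.
\end{example}

Two questions remain open here. We do not know the best exponent in
Theorem~\ref{products}, or even whether the products of contractions of a
fixed length are bounded in the completely bounded norm. We also do not know
whether a surjective elementary operator on $\BH$ must have a right inverse in
$\cE(\BH)$.

\bigskip\noindent
\textbf{Keywords:} Elementary operator; spectrum; Wiener lemma; Haagerup
tensor product; weak compactness\\
2020 Mathematics Subject Classification: 47B47, 46L07, 47A10

\begin{thebibliography}{00}
\bibitem{AM} P. Ara and M. Mathieu, Local multipliers of $C^*$-algebras,
Springer, London (2003).
\bibitem{AB} R. J. Archbold and C. J. K. Batty, \emph{On factorial states of
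operator algebras III}, J. Operator Theory \textbf{15} (1986), 53--81.
\bibitem{AMS} R. J. Archbold, M. Mathieu and D. W. B. Somerset,
\emph{Elementary operators on antiliminal $C^*$-algebras}, Math. Ann.
\textbf{313} (1999), 609--616.
\bibitem{AST} R. J. Archbold, D. W. B. Somerset and R. M. Timoney, \emph{On the
central Haagerup tensor product and completely bounded mappings of a
$C^*$-algebra}, J. Funct. Anal. \textbf{226} (2005), 406--428.
\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke
Math. J. \textbf{44} (1977), 329--355.
\bibitem{Cur} R. E. Curto, \emph{The spectra of elementary operators}, Indiana
Univ. Math. J. \textbf{32} (1983), 193--197.
\bibitem{CH} R. E. Curto and C. Hern\'andez, \emph{A joint spectral
characterization of primeness for $C^*$-algebras}, Proc. Amer. Math. Soc.
\textbf{125} (1997), 3299--3301.
\bibitem{Dix} J. Dixmier, $C^*$-algebras, North-Holland, Amsterdam (1977).
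\bibitem{DF} W. Doeblin and R. Fortet, \emph{Sur des cha\^{\i}nes \`a liaisons
compl\`etes}, Bull. Soc. Math. France \textbf{65} (1937), 132--148.
\bibitem{EK} E. G. Effros and A. Kishimoto, \emph{Module maps and
Hochschild--Johnson cohomology}, Indiana Univ. Math. J. \textbf{36} (1987),
257--276.
\bibitem{ER} E. G. Effros and Z.-J. Ruan, Operator spaces, Oxford University
Press (2000).
\bibitem{Esch} J. Eschmeier, \emph{Tensor products and elementary operators},
J. Reine Angew. Math. \textbf{390} (1988), 47--66.
\bibitem{Fia} L. A. Fialkow, \emph{Spectral properties of elementary operators
II}, Trans. Amer. Math. Soc. \textbf{290} (1985), 415--429.
\bibitem{HOW} M. Horodecki, J. Oppenheim and A. Winter, \emph{Quantum state
merging and negative information}, Comm. Math. Phys. \textbf{269} (2007),
107--136.
\bibitem{LS} M. Lindner and M. Seidel, \emph{An affirmative answer to a core
issue on limit operators}, J. Funct. Anal. \textbf{267} (2014), 901--917.
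\bibitem{LR} G. Lumer and M. Rosenblum, \emph{Linear operator equations}, Proc.
Amer. Math. Soc. \textbf{10} (1959), 32--41.
\bibitem{Mat1} M. Mathieu, \emph{Elementary operators on prime $C^*$-algebras
I}, Math. Ann. \textbf{284} (1989), 223--244.
\bibitem{Mat2} M. Mathieu, \emph{Elementary operators on prime $C^*$-algebras
II}, Glasgow Math. J. \textbf{30} (1988), 275--284.
\bibitem{Som} D. W. B. Somerset, \emph{The central Haagerup tensor product of a
$C^*$-algebra}, J. Operator Theory \textbf{39} (1998), 113--121.
\bibitem{Tim} R. M. Timoney, \emph{Some formulae for norms of elementary
operators}, J. Operator Theory \textbf{57} (2007), 121--145. (Results are
numbered as in the arXiv version of September 2005.)
\end{thebibliography}
\end{document}
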